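\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\bc}{\mathbb C}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bp}{\mathbb P}
\newcommand{\aaa}{\mathbb A}
\newcommand{\ddd}{\mathbb D}
\newcommand{\eee}{\mathbb E}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\AAA}{\mathfrak A}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Degenerations of K\"ahlerian K3 surfaces with finite symplectic
automorphism groups, via their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of Nikulin's classification of Picard lattices of
codimension one degenerations of K\"ahlerian K3 surfaces with finite
symplectic automorphism groups. The computer enumeration of markings by
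Niemeier lattices is replaced by adding one vertex to the Dynkin diagram of
the quotient surface.
\end{abstract}

\section{Introduction}

We give a new proof of the main theorem of V.V. Nikulin's paper \cite{NikII},
which was conjectured in \cite{NikI}. See Theorem \ref{main} below. We also
derive the list of degenerations, which \cite{NikII} takes from \cite{NikI}.

The only earlier proof that we know is that of \cite{NikII}. It lists by
computer all markings of the Picard lattices $S$ by Niemeier lattices,
calculates the genus for each marking, and compares the orthogonal
complements. We pass to the quotient surface instead. There a degeneration
adds one vertex to the Dynkin diagram of the singularities. The resulting
lattice depends only on the group and on the stabilizer $H$ of a connected
component of the degenerating curves (Proposition \ref{propA}). All K3
surfaces with this lattice are related by deformations and Galois
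conjugations, and neither operation changes $S$ (Proposition \ref{propB}).
The two exceptions in the theorem appear because there are two groups $H$ of
order four. The finite checks which remain are done by hand, on a table of
29 rows.

Like \cite{NikII}, we start from the known list of groups, due to Xiao
\cite{Xiao} and Hashimoto \cite{Hash}. We use no result of \cite{NikI} or
\cite{NikII}, and we do not use Hashimoto's uniqueness theorem for
coinvariant lattices. The one tool of a different nature is the main theorem
of complex multiplication for K3 surfaces of Picard number 20, due to Rizov
\cite{Riz}.

The study of a symplectic action through its quotient goes back to
\cite{Nik0} and \cite{Xiao}; see also \cite{GPP}. Our counting of even sets
follows \cite{NikK} and Beauville \cite{Beau}, and the tori which occur were
studied by Fujiki \cite{Fuj}. Shimada \cite{Shi} and Sch\"utt \cite{Sch}
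showed that Galois conjugation moves a transcendental lattice of rank two
through its whole genus. Proposition \ref{propB} develops their idea.

\section{Types of degenerations of codimension 1, and the classification
Theorem \ref{main}}

Let $X$ be a K\"ahlerian K3 surface whose Picard lattice $S=S_X$ is negative
definite. Let $G=Aut^0X$ be its finite group of symplectic automorphisms,
$S_G=(S^G)^\perp_S$ the coinvariant lattice, and $P$ the set of smooth
rational curves of $X$. We identify these curves with their classes. We call
$X$ a {\it degeneration of codimension $1$} if $S_G$ and $P$ generate $S$ up
to finite index and $\rk S=\rk S_G+1$.

The set $P$ is a basis of the root system of $S$. Its orbit sums are linearly
independent and $\rk S^G=1$, so $G$ is transitive on $P$. Hence the Dynkin
diagram of $P$ is $k\aaa_1$ or $k\aaa_2$. Let $H\subset G$ be the stabilizer
of one connected component; then $k=[G:H]$. We put a star on $H$ when the
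diagram is $k\aaa_2$. We write $C_j$ and $D_j$ for the cyclic and dihedral
groups of order $j$, and $V=D_4=C_2^2$. If $G$ is trivial, then
$S=\langle-2\rangle$, and we leave this case aside.

By the Torelli theorem, $G$ is {\it closed}: it consists of all isometries of
$S_G$ which are trivial on the discriminant group. By the tables of
\cite{Xiao} and \cite{Hash}, the non-trivial closed groups with
$\rk S_G\le18$ are the 29 groups of Table 1, where {\bf n} is Xiao's number.
The singularities of $X/G$ are those in the column $\Delta$. (The labels in
this column are explained in Section \ref{tools}. The group $Q_8$ has a second
action, which is not closed.)

\begin{theorem}[Nikulin]\label{main}
Let $X$ be a degeneration of codimension $1$. The isomorphism class of $S$ is
determined by the abstract group $G$ and the Dynkin diagram of $P$, with
exactly two exceptions: $(D_8,2\aaa_1)$ and $(\SSS_4,6\aaa_1)$. Each exception
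gives exactly two lattices. More precisely:

(1) Two degenerations have isomorphic lattices $S$ if and only if they have
isomorphic groups $G$, diagrams $P$ and groups $H$.

(2) The triples $(G,P,H)$ which occur are exactly those of Table 1.

(3) The genera of the exceptional lattices are as follows, in the symbols of
\cite[Ch.~15]{CS}:
$$
\begin{array}{c|c|c|c|c|l}
{\bf n}&G&P&H&\rk S&q_S\\ \hline
10&D_8&(2\aaa_1)_I&V&16&2_0^{+2},4_0^{+4}\\
10&D_8&(2\aaa_1)_{II}&C_4&16&2_{II}^{+2},4_{II}^{+4}\\
34&\SSS_4&(6\aaa_1)_I&V&18&2_0^{+2},4_0^{+2},3^{+1}\\
34&\SSS_4&(6\aaa_1)_{II}&C_4&18&2_{II}^{+2},4_{II}^{-2},3^{+1}
\end{array}
$$
\end{theorem}

\begin{table}[p]
\caption{Degenerations of codimension 1. An entry $H(k)$ means $P=k\aaa_1$,
and $H^*(k)$ means $P=k\aaa_2$.}
\medskip
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|l|l|}
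\hline
{\bf n}&$G$&$|G|$&$G^{ab}$&$\Delta$&$H(k)$\\ \hline\hline
1&$C_2$&2&$C_2$&$8\aaa_1[a]$&$C_2(1),C_1(2)$\\
2&$C_3$&3&$C_3$&$6\aaa_2[1]$&$C_3(1),C_1(3)$\\
3&$C_2^2$&4&$C_2^2$&$4\aaa_1[a,b,ab]$&$V(1),C_2(2),C_1(4)$\\
4&$C_4$&4&$C_4$&$4\aaa_3[1]+2\aaa_1[2]$&$C_4(1),C_2(2),C_1(4),C_4^*(1)$\\
6&$D_6$&6&$C_2$&$8\aaa_1[a]+3\aaa_2$&$D_6(1),C_3(2),C_2(3),C_1(6)$\\
9&$C_2^3$&8&$C_2^3$&$2\aaa_1[\text{all 7 non-zero labels}]$&$V(2),C_2(4),C_1(8)$\\
10&$D_8$&8&$C_2^2$&$2\aaa_3[ab]+4\aaa_1[a,b]+\aaa_1$&$D_8(1),V(2),C_4(2),C_2(4),$\\
&&&&&\quad$C_1(8),C_4^*(2)$\\
12&$Q_8$&8&$C_2^2$&$2\ddd_4(a,b,ab)+\aaa_3[a,b,ab]$&$C_1(8),Q_8^*(1)$\\
16&$D_{10}$&10&$C_2$&$8\aaa_1[a]+2\aaa_4$&$D_{10}(1),C_2(5)$\\
17&$\AAA_4$&12&$C_3$&$6\aaa_2[1]+4\aaa_1$&$\AAA_4(1),V(3),C_3(4),C_2(6),C_1(12)$\\
18&$D_{12}$&12&$C_2^2$&$\aaa_5[ab]+\aaa_1[ab]+4\aaa_1[a,b]+\aaa_2$&$D_{12}(1),D_6(2),V(3),C_2(6)$\\
21&$C_2^4$&16&$C_2^4$&$\aaa_1[\text{all 15 non-zero labels}]$&$V(4),C_1(16)$\\
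22&$C_2\times D_8$&16&$C_2^3$&$\aaa_3[a,b]+2\aaa_1[ab,c,ac,bc,abc]$&$D_8(2),V(4),C_2(8)$\\
26&$SD_{16}$&16&$C_2^2$&$\ddd_4(a,a,0)+\aaa_3[a]+\aaa_7[b]+4\aaa_1[ab]$&$C_2(8),Q_8^*(2)$\\
30&$\AAA_{3,3}$&18&$C_2$&$8\aaa_1[a]+4\aaa_2$&$D_6(3),C_2(9)$\\
32&$Hol(C_5)$&20&$C_4$&$4\aaa_3[1]+2\aaa_1[2]+\aaa_4$&$D_{10}(2),C_4(5),C_2(10),C_4^*(5)$\\
33&$C_7\rtimes C_3$&21&$C_3$&$6\aaa_2[1]+\aaa_6$&$C_3(7)$\\
34&$\SSS_4$&24&$C_2$&$2\aaa_3[a]+4\aaa_1[a]+3\aaa_2+\aaa_1$&$\SSS_4(1),\AAA_4(2),D_8(3),D_6(4),V(6),$\\
&&&&&\quad$C_4(6),C_3(8),C_2(12),C_4^*(6)$\\
39&$2^4C_2$&32&$C_2^3$&$\aaa_3[a,b,c]+2\aaa_1[ab,ac,bc,abc]$&$D_8(4),V(8),C_2(16)$\\
40&$Q_8*Q_8$&32&$C_2^4$&$\ddd_4(a,b,ab)+\ddd_4(c,d,cd)$&$V(8)$\\
&&&&\quad$+\aaa_1[\text{the other 9 non-zero labels}]$&\\
46&$3^2C_4$&36&$C_4$&$4\aaa_3[1]+2\aaa_1[2]+2\aaa_2$&$D_6(6),C_4(9),C_4^*(9)$\\
48&$\SSS_{3,3}$&36&$C_2^2$&$\aaa_5[a,b]+\aaa_1[a,b]+4\aaa_1[ab]+\aaa_2$&$D_{12}(3),D_6(6),V(9)$\\
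49&$2^4C_3$&48&$C_3$&$6\aaa_2[1]+5\aaa_1$&$\AAA_4(4),V(12),C_3(16)$\\
51&$C_2\times\SSS_4$&48&$C_2^2$&$\aaa_5[ab]+\aaa_1[ab]+\aaa_3[a,b]$&$\SSS_4(2),D_{12}(4),D_8(6),D_6(8),$\\
&&&&\quad$+2\aaa_1[a,b]+\aaa_2$&\quad$V(12)$\\
55&$\AAA_5$&60&$C_1$&$2\aaa_4+3\aaa_2+4\aaa_1$&$\AAA_5(1),\AAA_4(5),D_{10}(6),D_6(10),V(15)$\\
56&$\Gamma_{25}a_1$&64&$C_2^3$&$\ddd_4(ab,ac,bc)+\aaa_1[ab,ac,bc]$&$D_8(8),V(16)$\\
&&&&\quad$+\aaa_3[a,b,c]+2\aaa_1[abc]$&\\
61&$\AAA_{4,3}$&72&$C_2$&$\ddd_5[a]+\aaa_3[a]+4\aaa_1[a]+3\aaa_2$&$\SSS_4(3),D_6(12)$\\
65&$2^4D_6$&96&$C_2$&$3\aaa_3[a]+2\aaa_1[a]+3\aaa_2+\aaa_1$&$\SSS_4(4),\AAA_4(8),D_8(12),D_6(16)$\\
75&$4^2\AAA_4$&192&$C_3$&$6\aaa_2[1]+\ddd_4+2\aaa_1$&$\AAA_4(16)$\\
\hline
\end{tabular}
\end{table}

\section{Even sets, labelled diagrams, lattices and complex multiplication}
\label{tools}

We use freely the Torelli theorem and the surjectivity of the period map (see
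\cite{Huy}). A non-trivial symplectic automorphism of finite order has a
finite non-empty fixed set, of 8 points for an involution \cite{Nik0}. For a
lattice $N$, we write $A_N=N^*/N$, $q_N$ for the discriminant form,
$N_p=N\otimes\bz_p$ and $l_p(N)=\dim A_N/pA_N$.

\medskip
{\bf Even sets.} A set of disjoint smooth rational curves on a K3 surface is
{\it even} if its sum is divisible by 2. By \cite{NikK}, a non-empty even set
has 8 or 16 elements. In the first case the double cover branched in it is a
K3 surface blown up in 8 points. There are at most 16 disjoint smooth rational
curves, and any 16 are the exceptional curves of a Kummer construction.

\medskip
{\bf Labels.} Let $\Delta$ be a set of smooth rational curves on a K3 surface
$Y$ which form a Dynkin diagram. Let $M\subset H^2(Y,\bz)$ be the primitive
closure of the lattice $[\Delta]$ which they generate. The {\it label}
$\lambda(E)$ of $E\in\Delta$ is the class of a small loop around $E$ in
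$B=H_1(Y\setminus\Delta,\bz)$. The exact sequence
$H_2(Y,\bz)\to\bz^\Delta\to B\to0$ gives
\begin{equation}\label{dual}
M^*=\Big\{x\in[\Delta]^*\ \Big|\ \sum_{E\in\Delta}(x\cdot E)\lambda(E)=0\Big\}.
\end{equation}
Dually, $M/[\Delta]$ consists of the vectors $y_\chi=\sum\chi(\lambda(E))E$
for characters $\chi:B\to\bq/\bz$; we take the coefficients in $[0,1)$. Thus
the labelled diagram and the pair $(M,\Delta)$ determine each other.
Symmetries of a labelled diagram are allowed to act on $B$.

By (\ref{dual}), the labels along a component $\aaa_j$ are $x,2x,\dots,jx$. We
denote such a component by $\aaa_j[x]$, and put
$\aaa_j[x,y]=\aaa_j[x]+\aaa_j[y]$, and so on. If $B=C_2^r$, we take a basis
$a,b,\dots$ and write $ab$ for $a+b$. In this case only the ends of $\ddd_4$
can have non-zero labels $x,y,z$, and $x+y+z=0$; we write $\ddd_4(x,y,z)$. In
$\ddd_5[x]$ the ends of the two short arms have the label $x$. All labels not
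shown are zero. Curves which form components $\aaa_1$ are called
{\it isolated}.

Now let $Y$ be the minimal resolution of $X/G$, and $\Delta$ its set of
exceptional curves. The universal cover $\pi$ of $Y\setminus\Delta$ is $X$
minus a finite set. Hence $B=G^{ab}$, and we have maps $\pi_*$ and $\pi^*$
between $H^2(X,\bz)$ and $H^2(Y,\bz)$, with kernels $S_G$ and $M$. On
$M^\perp$ we have $\pi_*\pi^*=|G|$, and $\rk M=\rk S_G$.

\begin{lemma}\label{labels}
Up to symmetries, the labels of $\Delta$ are those of Table 1.
\end{lemma}

\begin{proof}
Let $G^{ab}=C_2^r$ and $\chi\ne0$. Each curve in the support of $y_\chi$ meets
an even number of the others. Since $\Delta$ is a forest, these curves are
disjoint. No $\Delta$ has 16 disjoint curves, so there are 8 of them. By
Fourier inversion, each non-zero label occurs exactly $2^{4-r}$ times.

This determines the labels, once those of the components $\aaa_3$ are known for
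${\bf n}=10,26,39,51$. These are the images in $G^{ab}$ of generators of
stabilizers $C_4$. The group $D_8$ has one subgroup $C_4$. In $SD_{16}$ all
such subgroups lie in $Q_8$, the stabilizer of the point $\ddd_4$. In
$2^4C_2=V\wr C_2$ and in $C_2\times\SSS_4$ they form three and two conjugacy
classes respectively, with independent images.

If $G^{ab}=C_3$ or $C_4$, take $\chi$ faithful. The square of $y_\chi$ is even,
and it is not $-2$ because all roots of $M$ lie in $[\Delta]$. For $C_3$ this
forces all six $\aaa_2$ into the support. For $C_4$ the even set of $2\chi$
forces all four $\aaa_3$ to have labels of order 4, and then both $\aaa_1$ are
needed.
\end{proof}

{\bf Lattices.} For an even lattice $N$, let $w_p(N)$ be the largest number of
mutually orthogonal hyperbolic planes in $N/pN$ with the quadratic form
$x^2/2$. The following is a restatement of results of \cite{Nik1}.

\begin{proposition}\label{latt}
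Let $N$ be an even negative definite lattice of rank $\rho\le19$.

(a) Any two primitive embeddings of $N$ in the K3 lattice $L_{K3}$ are
isomorphic over every $\bz_p$.

(b) A primitive embedding exists if and only if $w_p(N)\ge\rho-11$ for all
$p$. This inequality holds whenever $l_p(N)<22-\rho$.
\end{proposition}

\begin{proof}
(a) An even $\bz_p$-lattice $K$ is determined by its rank, determinant and
discriminant form, and $O(K)\to O(q_K)$ is onto
\cite[Corollary 1.9.3, Theorem 1.9.5]{Nik1}. Apply this to the orthogonal
complements.

(b) We have $w_p(L_{K3})=11$, and passing to a hyperplane loses at most one
plane. This gives necessity. The non-degenerate part of $N/pN$ has dimension
$\rho-l_p(N)$, so $2w_p(N)\ge\rho-l_p(N)-2$. This gives the last assertion.
The existence criterion \cite[Theorem 1.12.2]{Nik1} imposes a condition only
when $l_p(N)\ge22-\rho$. It then asks for an even $\bz_p$-lattice of rank
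$22-\rho$ with determinant $-\det N$ and the $p$-part of $-q_N$ as its
discriminant form. By Hensel's lemma, $N_p$ is the orthogonal sum of $\rho-11$
hyperbolic planes and a lattice $F$, and $F(-1)$ is as required.
\end{proof}

{\bf Complex multiplication.} If $L$ is a lattice and $g\in O(L\otimes\bq_p)$,
let $gL\subset L\otimes\bq$ be the lattice with completions $gL_p$ at $p$ and
$L_\ell$ at all $\ell\ne p$.

Let $Y$ be a K3 surface of Picard number 20, with transcendental lattice $T_Y$.
The Hodge endomorphisms of $T_Y\otimes\bq$ form an imaginary quadratic field
$F\subset\bc$. Let $s$ be a finite id\`ele of $F$, and let
$\sigma\in Aut(\bc/F)$ extend its Artin symbol. The main theorem of complex
multiplication (\cite{Riz}; see \cite[Section 4]{Val}) gives a Hodge isometry
$\eta:T_Y\otimes\bq\to T_{Y^\sigma}\otimes\bq$ such that $\sigma$ induces
$\eta\circ(s/\bar s)$ on the transcendental part of \'etale cohomology with
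coefficients $\widehat\bz(1)\otimes\bq$. By Hilbert's Theorem 90, each element
of $SO(T_Y\otimes\bq_p)$ is $s/\bar s$ with $s$ concentrated at $p$. Since
$\sigma$ respects integral \'etale cohomology and cycle classes, we obtain

\begin{proposition}\label{CM}
Let $g\in SO(T_Y\otimes\bq_p)$, extended by the identity on $S_Y$. There are
$\sigma\in Aut(\bc)$ and an isometry $gH^2(Y,\bz)\cong H^2(Y^\sigma,\bz)$ which
sends each curve $C$ to $C^\sigma$.
\end{proposition}

\section{A proof of Theorem \ref{main}: uniqueness}\label{uniq}

Let $X$ be a degeneration of codimension 1, with $Y$, $\Delta$, $M$ as above.
Let $\beta\subset Y$ be the strict transform of the image of $P$. The lattice
$M'=S_Y$ is negative definite of rank $\rk M+1$. So $\beta$ is a smooth
rational curve, and $M'$ is the primitive closure of the Dynkin diagram
$\Delta'=\Delta\cup\{\beta\}$. We write $B'$ and $\lambda'$ for the group and
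the labels of $\Delta'$.

\begin{lemma}\label{vertex}
The component of $\beta$ in $\Delta'$, and the components of $\Delta$ which
$\beta$ meets, are
$$
\begin{array}{c|c|c}
H&\text{in }\Delta'&\text{in }\Delta\\ \hline
C_j\ (j\ge1)&\aaa_{2j-1}&2\aaa_{j-1}\\
D_{2j}\ (j\ge2)&\ddd_{j+2}&2\aaa_1+\aaa_{j-1}\\
\AAA_4,\ \SSS_4,\ \AAA_5&\eee_6,\ \eee_7,\ \eee_8&\aaa_1+\aaa_2+\aaa_j\ \ (j=2,3,4)\\
C_4^*&\ddd_5&\aaa_3+\aaa_1\\
Q_8^*&\ddd_8&\ddd_4+\aaa_3
\end{array}
$$
The curve $\beta$ meets an end of each of them, except that for $C_4^*$ it
meets the middle of $\aaa_3$.
\end{lemma}

\begin{proof}
Contracting a component of $P$ gives a point $\bc^2/C_2$ or $\bc^2/C_3$. Its
quotient by $H$ is a Du Val point whose local group has order $2|H|$ or $3|H|$.
The diagram of this point is the component of $\beta$.

For $\aaa_1$, the group $H$ acts faithfully on $\bp^1$, and the local group is
its binary cover. A branch point of order $j$ of $\bp^1\to\bp^1/H$ is a point
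$\aaa_{j-1}$ of $X/G$. This gives the first three rows.

For $\aaa_2$, the group $H\subset SL_2(\bc)$ is the stabilizer of the common
point of the two curves, and it interchanges their tangents. So it is binary
dihedral of order $4j$, $j\ge1$, and this point gives $\ddd_{j+2}$, where
$\ddd_3=\aaa_3$. The second fixed point of $C_{2j}$ on either curve gives
$\aaa_{2j-1}$. By Table 1 we have $j\le2$. The rank and the order of the local
group now give $\ddd_5$ and $\ddd_8$.
\end{proof}

\begin{proposition}\label{propA}
The pair $({\bf n},H)$ is in Table 1, and it determines $(M',\Delta',\beta)$ up
to isomorphism.
\end{proposition}

\begin{proof}
{\it Step 1: the position of $\beta$.} By (\ref{dual}), {\it the labels of the
neighbours of $\beta$ add up to zero.} Also $k\le16$ for $k\aaa_1$, and
$2k\le19$ for $k\aaa_2$. In each row of Table 1, attach a vertex as in Lemma
\ref{vertex}, subject to these conditions. For example, for ${\bf n}=34$ the
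neighbours must have labels $a,a,0$ if $H=V$, and the isolated neighbour must
have label $0$ if $H=\AAA_4$ or $C_4^*$, and label $a$ if $H=\SSS_4$. One finds
the pairs of Table 1 and eight more:
\begin{gather}
(16,C_1),\ (16,C_5),\ (18,C_1),\ (30,C_3),\ (46,C_3),\ (55,C_5),\label{extra1}\\
(22,C_1),\ (26,C_1).\label{extra2}
\end{gather}
For each pair, the choices of neighbours differ by symmetries of the labelled
diagram, except for $(22,C_2)$ and $(39,C_2)$. The second of these is treated
in Step 4. In the first, the neighbours have labels $c,c$ or $ab,ab$, up to
symmetry. The elements of $C_2\times D_8$ over $ab$ are central, so in the
latter case $H$ would fix two points on each of 8 curves. This is impossible.

\medskip
{\it Step 2: the index.} Put $m=[M':M+\bz\beta]=|B'|/|B|$. If $m=1$, Step 1
determines $M'$. The class $e=\pi^*\beta$ is the sum of the curves of $P$. It is
divisible by $m$, because $\pi^*M=0$. For $\alpha\in P$ we have
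$e\cdot\alpha=-2$ or $-1$, according to the type of $P$. Hence $m\le2$, and
$m=2$ requires $P=8\aaa_1$ or $16\aaa_1$.

Suppose that $z$ is a sum of isolated curves of $\Delta$ whose labels add up to
zero, and that $z\cdot\beta$ is odd. Then $z\in2M^*$ by (\ref{dual}). So no
vector $(\beta+\mu)/2$ with $\mu\in M$ lies in $M'$, and $m=1$. For $H=V$ or
$\AAA_4$, take the isolated neighbours of $\beta$. For $(22,C_2)$, $(26,C_2)$,
$(51,D_6)$ and $(56,D_8)$, take curves with the labels
$$
(c,ac,bc,abc),\qquad(ab,ab),\qquad(a,b,ab),\qquad(abc,abc)
$$
respectively, exactly one of which meets $\beta$. This settles all $H$ of even
order except $(39,C_2)$ and $(65,D_6)$, where $k=16$.

\medskip
{\it Step 3: $|H|$ is odd and $k<16$.} For ${\bf n}=1,2,3,4,6,17,33$ we have
$k\ne8$, so $m=1$. For ${\bf n}=12$, formula (\ref{dual}) gives $A_M\cong C_4^3$,
whose elements of order 2 have integral squares. Here $\beta\perp M$, so
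$(\beta+\mu)/2$ cannot lie in $M'$, and again $m=1$.

There remain $(9,C_1)$, $(10,C_1)$, $(34,C_3)$ and the pairs (\ref{extra1}). In
each of them $\Delta'$ contains $12+r$ disjoint curves, where $r=\dim B/2B$.
These span a totally isotropic subspace of $H^2(Y,\bz/2)$, which has dimension
at most 11. So the even sets among them form a space of dimension at least
$r+1$, and $\dim B'/2B'\ge r+1$. Since $B=B'/\langle\lambda'(\beta)\rangle$, it
follows that $m=2$ and that $\lambda'(\beta)$ generates a direct factor of $B'$.
In particular $k=8$, which excludes (\ref{extra1}).

The double cover of $X$ branched in $P$ now gives a K3 surface with a
symplectic group $G'$, a central extension of $G$ by $C_2$. Its resolved
quotient is $(Y,\Delta')$. The covering involution maps to $\lambda'(\beta)$, so
$G'=C_2\times G$. By Lemma \ref{labels}, $\Delta'$ is the labelled diagram of the
row 21, 22 or 51 respectively. The curve $\beta$ is any curve in the first
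case, a curve labelled $ab$ in the second, and the middle of $\aaa_5$ in the
third. It is unique up to symmetry.

\medskip
{\it Step 4: $k=16$.} Here $X$ is the Kummer surface of a torus $A$. The group
$G$ contains the translations by $A[2]$, so $G=C_2^4\rtimes H$. This excludes
(\ref{extra2}). The group $H$ lifts to its binary cover
$\widetilde H\subset SL_2(\bc)$, acting on $A$ and fixing the origin. Since
$A/A[2]\cong A$, the pair $(Y,\Delta')$ is the minimal resolution of
$A/\widetilde H$, and $\beta$ is the central curve over the origin.

By Step 2 we need only consider $H=C_1,C_2,C_3,D_6$. Then $\widetilde H$
generates the ring $\bz$, $\bz[i]$, $\bz[\omega]$ or
$\bz[\omega]+\bz[\omega]j$ of quaternions, where $\omega=e^{2\pi i/3}$. These
rings are Euclidean, since their covering radii are less than 1. So
$H_1(A,\bz)$ is a free module, and $A$ is unique as a real torus with an action
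of $\widetilde H$. This determines $B'$ together with the maps to $B'$ from the
abelianized local groups. The latter are cyclic of order 2, 3, 4 or 6. Their
generators are unique up to sign, and the sign is changed by the symmetry of
the corresponding component, which fixes $\beta$. So the labelled diagram
$\Delta'$ is determined.
\end{proof}

It remains to recover $S$ from $(M',\Delta',\beta)$. For later use we also allow
$(M',\Delta')=(M,\Delta)$, with no $\beta$. A {\it realization} is a K3 surface
$Y$ with a primitive embedding $M'\subset H^2(Y,\bz)$ under which $\Delta'$
consists of smooth rational curves. Fix a lattice $S$ with an action of $G$.
Call a realization {\it good} if $(Y,\Delta)$ is the minimal resolution of a
symplectic quotient $X/G$ of a K3 surface, and
$$
\{x\in H^2(X,\bz)\mid\pi_*x\in M'\},
$$
with its group of isometries $G$, is isomorphic to $(S,G)$. For a degeneration
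this lattice is $S_X$. For $M'=M$ it is $S_G$.

\begin{proposition}\label{propB}
If one realization is good, then all realizations are good.
\end{proposition}

\begin{proof}
{\it Step 1: deformation.} Goodness depends only on the oriented
diffeomorphism type of $Y$ with its curves. Indeed, $X$ exists exactly when
$\pi_1(Y\setminus\Delta)\cong G$ and the local fundamental groups of the
components of $\Delta$ inject into it. For then the universal cover is
completed by finitely many points to a smooth simply connected surface with an
invariant nowhere vanishing 2-form. The lattice $S$ is read off from $H_2$ of
this cover.

It follows that goodness depends only on the embedding $M'\subset L=H^2(Y,\bz)$.
We recall the standard argument (cf.\ \cite{Nik0}). Put $K=(M')^\perp$. The
period and the positive cone of a marked realization orient the positive
3-spaces of $K\otimes\br$. Complex conjugation, with the marking multiplied by
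$-1$, reverses this orientation, so we may fix it. The period map then sends
the marked realizations to the connected space of oriented positive planes in
$K\otimes\br$. It is a local isomorphism, because the curves of $\Delta'$
deform with their classes. It is onto: as a K\"ahler class take a general
positive vector of $K\otimes\br$ orthogonal to the period, plus a small vector
of $M'\otimes\br$ which is positive on $\Delta'$. By the Torelli theorem it is
injective over the dense set where $S_Y=M'$. So the connected components have
disjoint open images which cover a connected space, and there is only one.

\medskip
{\it Step 2: conjugation.} Put $W=K\otimes\bq$; it has three positive squares.
By Witt's theorem, every realization has its cohomology in the set $\mathcal L$
of even unimodular lattices in $(M'\otimes\bq)\oplus W$ which contain $M'$
primitively. We claim that if $L\in\mathcal L$ is good and
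$g\in SO(W\otimes\bq_p)$, then $gL$ is good.

We may assume that $g$ is the product of the reflections in two vectors. A
small $p$-adic change of these vectors does not change $gL$. By weak
approximation we may therefore assume that they lie in $W$ and span a positive
definite plane. Take a realization $Y$ of $M'\subset L$ with this plane as its
period. It is good, and it has Picard number 20, so $Y$ and its cover $X$ are
projective. By Proposition \ref{CM}, a conjugate $Y^\sigma$ is a realization of
$M'\subset gL$. It resolves $X^\sigma/G$. The lattice $S$ is the primitive
closure in $S_X$ of $S_G$ and the curves over $\beta$, so it is preserved by
$\sigma:S_X\cong S_{X^\sigma}$. This proves the claim.

\medskip
{\it Step 3: determinants.} Let $L,L'\in\mathcal L$, with $L$ good. By
Proposition \ref{latt}(a), $L'_p=g_pL_p$ with $g_p\in O(W\otimes\bq_p)$, and
$g_p=1$ for almost all $p$. By Step 2 it is enough to arrange that all
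$\det g_p=1$.

If $l_p(M')<\dim W$, then $L\cap W$ has a vector $v$ with $v^2/2$ prime to $p$.
Its reflection preserves $L_p$, and we use it to correct $g_p$. This covers all
$p\ge5$, since then $l_p(M')\le2$ by Table 1. Replacing $L'$ by its image under
a rational reflection of $W$, if necessary, we also get $\det g_2=1$.

There remains the case $l_3(M')=\dim W\ge3$. If $G^{ab}\ne C_3$, then $\Delta'$
has at least three components with determinant divisible by 3. One of them is
an $\aaa_2$ or $\aaa_5$ not containing $\beta$; let $\phi$ reverse it. If
$G^{ab}=C_3$, let $\phi$ interchange two components $\aaa_2$ of $\Delta'$,
respecting the labels. In both cases $\phi$ preserves $(M',\Delta',\beta)$. It
acts as a reflection on the 3-part of $A_{M'}$, which is elementary, and
trivially on the other parts. Extend $\phi$ by the identity on $W$. Then
$\phi L'$ is good if and only if $L'$ is, and the two differ only at 3, where
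$\phi L'_3=hL'_3$ with $h\in O(W\otimes\bq_3)$. For $K'=L'\cap W$, the element
$h^{-1}$ acts on $K'^*/3K'^*\cong A_{M'}/3A_{M'}$ as $\phi$ does. Hence
$\det h=-1$, and one of $L'$, $\phi L'$ has $\det g_3=1$.
\end{proof}

By Propositions \ref{propA} and \ref{propB}, the triple $(G,P,H)$ is in Table 1
and determines $S$. Conversely, $S$ determines the triple. Indeed, $P$ is a
basis of the root system of $S$, unique up to the Weyl group. By the Torelli
theorem, $G$ is the group of isometries of $S$ which preserve $P$ and are
trivial on $A_S$. This proves Theorem \ref{main}(1). In Table 1, the group $G$
and the diagram $P$ determine $H$, except that both $V$ and $C_4$ appear for
$(D_8,2\aaa_1)$ and $(\SSS_4,6\aaa_1)$.

\section{A proof of Theorem \ref{main}: existence}

We show that every entry of Table 1 occurs.

First let $k=16$, so that $H=C_1,C_2,C_3,V,D_6,\AAA_4$. Let $\mathcal O$ be the
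ring of quaternions generated by $\widetilde H$. Divide the quaternions by a
lattice which is a free left $\mathcal O$-module, with right multiplication by
$i$ as the complex structure. Deform this torus with its
$\widetilde H$-action to a general one. Its Kummer surface is a degeneration
with $\rk S=16,18,18,19,19,19$ respectively. The stabilizer of a curve contains
$H$ and is one of the six groups, with the same $\rk S$. So it equals $H$,
except possibly for the inclusion $V\subset\AAA_4$. This is excluded because
$(1+i+j+ij)/2$ does not preserve $\mathcal O=\bz[i,j]$.

For the other entries, define $(M',\Delta',\beta)$ abstractly, as in the proof
of Proposition \ref{propA}. It is enough to find a K3 surface $Y$ with $S_Y=M'$
and with the curves $\Delta'$. Indeed, by Proposition \ref{propB} for
$(M,\Delta)$, such a $Y$ resolves a quotient $X/G$ by the closed group of the
row. Then $S_X$ is negative definite of rank $\rk S_G+1$ and contains the curves
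over $\beta$. The coinvariant lattice of $Aut^0X$ has no roots, so it is $S_G$,
and $Aut^0X=G$. Lemma \ref{vertex} identifies $H$.

If $m=2$, take for $Y$ a general quotient from the row 21, 22 or 51. Now let
$M'=M+\bz\beta$. Extend $\Delta$ to a basis of the root system of $M'$ for which
$\beta$ is positive. Since $\beta$ generates $M'/M$, it is congruent to the new
simple root modulo $[\Delta]$. So the root lattice of $M'$ is $[\Delta']$, and we
only need a primitive embedding $M'\subset L_{K3}$. We check the inequality
$w_p(M')\ge\rho-11$ of Proposition \ref{latt}(b), where $\rho=\rk M'$.

Five cases follow from others. For $(34,C_4^*)$ and $(49,V)$, the lattice $M'$
is the lattice $M$ of the rows 61 and 75. The diagrams of $(4,C_2)$,
$(10,C_4^*)$, $(34,\AAA_4)$ are obtained from those of $(32,C_2)$, $(51,D_6)$,
$(65,\AAA_4)$ by deleting curves with label zero, so they give primitive
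sublattices. We omit these five cases below.

We know that $w_p(M)\ge\rho-12$, since $M$ embeds. One more hyperbolic plane is
provided by any vector $z$ with
\begin{equation}\label{z}
z\in M\cap pM^*,\qquad z^2\in2p\bz,\qquad z\cdot\beta\notin p\bz.
\end{equation}
It is spanned by $z$ and the projection of $\beta$ orthogonal to the old planes.

{\it Odd $p$.} Counting components, we find $l_p(M')<22-\rho$, except when $p=3$
and the pair is $(33,C_3)$, $(48,V)$, $(55,V)$, $(55,D_{10})$ or $(65,D_8)$. For
$(33,C_3)$ take $z=E_1-E_2-E_1'+E_2'$, where $\{E_1,E_2\}$ and $\{E_1',E_2'\}$ are
equally labelled components and only the first meets $\beta$. The other four
pairs are in Table 2.

{\it $p=2$ and $|H|$ odd.} Here ${\bf n}=1,2,3,4,6,12,17$ or $33$, and
(\ref{dual}) gives $l_2(M)\le21-\rho$. So $M/2M$ contains $\rho-11$ orthogonal
non-degenerate planes. Moreover $M'_2=M_2\oplus\langle-2|H|\rangle$. A plane
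which is not hyperbolic becomes so when the generator of the last summand is
added to one of its basis vectors.

{\it $p=2$ and $|H|$ even.} The following sums of curves satisfy (\ref{z}).

(a) Two isolated curves with equal labels, exactly one of which meets $\beta$.

(b) The two ends of a component $\aaa_3$, if $\beta$ meets one of them. When
$G^{ab}=C_4$, we add the two ends of a component $\aaa_3$ disjoint from $\beta$.

(c) For $(9,C_2)$, $(21,V)$, $(22,C_2)$, $(40,V)$: four isolated curves whose
labels add up to zero, exactly one of which meets $\beta$.

\noindent These cover all pairs except the five listed in Table 2 with $p=2$.

\begin{table}[ht]
\caption{The remaining cases; in all of them $\rho=19$.}
\medskip
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|l|}
\hline
$p$&$({\bf n},H)$&$\Delta'$&$\Delta_0$&$\det N$\\ \hline\hline
3&$(48,V)$&$2\aaa_5+\ddd_4+\aaa_2+3\aaa_1$&$2\aaa_4+\ddd_4+4\aaa_1$&$1600$\\
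3&$(55,V)$&$2\aaa_4+\ddd_4+3\aaa_2+\aaa_1$&$2\aaa_4+\ddd_4+4\aaa_1$&$1600$\\
3&$(55,D_{10})$&$\ddd_7+\aaa_4+3\aaa_2+2\aaa_1$&$\ddd_7+\aaa_4+5\aaa_1$&$640$\\
3&$(65,D_8)$&$\ddd_6+2\aaa_3+3\aaa_2+\aaa_1$&$\ddd_6+2\aaa_3+4\aaa_1$&$1024$\\ \hline
2&$(32,C_2)$&$5\aaa_3+\aaa_4$&$\aaa_3[1]+4\aaa_2+\aaa_4$&$1620\cdot\frac7{12}=945$\\
2&$(32,D_{10})$&$4\aaa_3+\ddd_7$&$\aaa_3+3\aaa_2+\aaa_6$&$756\cdot\frac{11}{28}=297$\\
2&$(46,D_6)$&$4\aaa_3+\aaa_2+\ddd_5$&$\aaa_3+4\aaa_2+\aaa_4$&$1620\cdot\frac9{20}=729$\\
2&$(51,D_6)$&$\aaa_5+\ddd_5+2\aaa_3+3\aaa_1$&$\aaa_5+\aaa_4+2\aaa_2+\aaa_1[b]$&$540\cdot\frac{203}{180}=609$\\
2&$(65,\AAA_4)$&$\eee_6+3\aaa_3+\aaa_2+2\aaa_1$&$\eee_6+4\aaa_2+\aaa_1$&$486\cdot\frac32=729$\\
\hline
\end{tabular}
\end{table}

In each row of Table 2 we give a sublattice $N\subset M'$ of rank 16. It is
generated by the subdiagram $\Delta_0$ and, if $p=2$, by the vectors $y_\chi$ for
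a minimal set of generators $\chi$ of the character group of $G^{ab}$. Then
$\det N$ is $\det[\Delta_0]$ times the Gram determinant of the projections of
the $y_\chi$ to $\Delta_0^\perp$. Suppose that deleting a curve changes the
determinant of its component from $d$ to $d_0$, in absolute value. If the curve
has coefficient $t$ in $y_\chi$, it contributes $-t^2d/d_0$ to the square of the
projection. From $\aaa_3[1]$ we delete the end with $t=1/4$. For $(51,D_6)$ we
let the isolated neighbours of $\beta$ have label $a$. The labels $a,b,ab$ then
contribute $-\frac8{15},-\frac56,-\frac12$, and the Gram determinant is the sum
of their pairwise products.

In every row $\det N$ is the square of a $p$-adic unit. So $N_p$ is a sum of
$8=\rho-11$ hyperbolic planes. This proves Theorem \ref{main}(2).

\section{Genera of the exceptional lattices}

Let ${\bf n}=10$ or $34$, $P=k\aaa_1$ and $|H|=4$, so that $k=2$ or $6$. By
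\cite{Hash}, $q_{S_G}$ is $4_1^{+5}$ or $4_3^{+3},3^{+2}$ respectively. Put
$T=H^2(X,\bz)^G$. Let $u$ be the projection of $\beta$ to $M^\perp\otimes\bq$;
then $\pi^*u=e$ and $e^2=-2k$. Let $\alpha\in P$ be a curve with stabilizer $H$.
Its projection to $T^*$ is $e/k$.

The lattice $S$ is glued from $S_G$ and $\bz e$ along $(T^*\cap\bq e)/\bz e$,
which is generated by $e/k$ or by $e/2k$. For ${\bf n}=34$, the 3-part of $q_S$
is therefore the complement in $3^{+2}$ of a class with square $-(e/3)^2=4/3$.
This is $3^{+1}$. It remains to find the 2-parts.

\medskip
{\it The case $H=C_4$.} The map $\pi_*$ sends $T^*$ into $H^2(Y,\bz)$. The
vector $\pi_*(e/2k)=2u$ has coefficients $\frac12(1,2,3,4,3,2,1)$ on $\aaa_7$. It
is not integral, since four curves cannot form an even set. So the glue is
generated by $e/k$.

Let $D\cong D_8$ be a subgroup of $G$ containing $H$, and
$D\alpha=\{\alpha,\alpha'\}$. The invariant lattices $T_H$ and $T_D$ in
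$H^2(X,\bz)$ have ranks 8 and 7. So for $y\in T_H$ and $g\in D\setminus H$, the
vector $y-gy$ is an integral multiple of $\alpha-\alpha'$. Hence
$T_H=T_D+\bz\alpha$. Suppose that $t\in T^*$ and $t\cdot\alpha\in\bz$. Since
$[G:D]$ divides 3, we get $3t\in T_H^*$. The image of $3t$ on the resolved
quotient by $H$ is then integral, so its square $36t^2$ is even.

Write the class of $e/2$ in the 2-part of $A_T$ as $2\xi$. Its square is odd, so
$\langle\xi\rangle$ is an orthogonal summand. By the last paragraph its
complement has type II. Thus the 2-part of $q_{S_G}=-q_T$ splits as
$4_1^{+1}\oplus4_{II}^{+4}$ or $4_3^{-1}\oplus4_{II}^{-2}$. Gluing the first
summand to $\langle-4\rangle$ or $\langle-12\rangle$ along the elements of order
two replaces it by $2_{II}^{+2}$. This gives the stated forms.

\medskip
{\it The case $H=V$.} Here $2u$ is the sum of $2\beta$ and the three neighbours
of $\beta$. It is a root with even products with $M^\perp$. Hence
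$M^\perp=\bz(2u)\oplus K$, where $K=(M')^\perp$.

We claim that $S^\perp=\pi^*K^*\cong K^*(|G|)$. Take a topological line bundle
whose class lies in $S^\perp\subset T$. The obstruction to its $G$-linearization
lies in $H^2(G,\bc^*)\cong C_2$. This group is generated by the binary cover of
$G\subset SO(3)$, so it injects into $H^2(V,\bc^*)$. The bundle is trivial on
$\alpha$, so the obstruction vanishes. The bundle therefore descends to
$Y\setminus\Delta$. It extends to $Y$, because
$H^2(Y,\bz)\to H^2(Y\setminus\Delta,\bz)$ is onto. This proves the claim.

By (\ref{dual}), the 2-part of $A_K\cong A_{M'}$ is $C_2^4\times C_4^2$ or
$C_2^2\times C_4^2$, while $\rk K=6$ or $4$. Both Jordan blocks are of type I. For
the first, take half the sum of three curves: the neighbours of $\beta$ with
labels $a$ and $0$, and an isolated curve of $\Delta'$ with label $a$. This
element of $M'^*$ has square $-3/2$. For the second, add the dual basis vectors
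of an end of $\aaa_3$ and of isolated curves of $\Delta'$ with labels $a,b$ (for
${\bf n}=10$) or $a$ (for ${\bf n}=34$). This element has square $-7/4$ or $-5/4$.

Passing to $K^*(|G|)$ interchanges the two blocks. So the 2-part of $A_S$ is
$C_2^2\times C_4^4$ or $C_2^2\times C_4^2$, with both blocks of type I. Such a
finite form is determined by its signature modulo 8, by oddity fusion and sign
walking \cite[Ch.~15, \S7]{CS} together with the relation
$2_1^{+1}\cong2_5^{-1}$ between finite forms. The signature is $0$ in both cases,
since $q_S$ has signature $-16$ or $-18$, and $3^{+1}$ has signature $-2$. This
gives the stated forms, and completes the proof of Theorem \ref{main}.

\end{document}
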